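\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\cL}{\mathcal{L}}

\title[Residual stress in nonlinear elasticity]{Determination of the residual stress in a nonlinear elastic body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of residual stress from boundary measurements of nonlinear elastic waves. For the standard model, in which the incremental stiffness is isotropic, we prove that the displacement-to-traction map on any open piece of the boundary determines the whole residual stress tensor. It also determines the density, the Lam\'e parameters and all third order moduli. The stress may be large, and no condition is imposed on the rays or on the nonlinear coefficients.
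\end{abstract}
\keywords{residual stress, elastic waves, inverse boundary value problem, nonlinear interaction}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a connected bounded open set with smooth boundary and outer unit normal $\nu$, occupied by an elastic body at rest. Welding, cooling or growth can leave the body stressed although no load acts on it. This \emph{residual stress} is a symmetric matrix field $R$ with
\begin{equation}\label{equil}
\nabla\cdot R=0\ \text{ in }\Omega,\qquad R\nu=0\ \text{ on }\partial\Omega .
\end{equation}
For a displacement $u$ we write $H=\nabla u$, $H_{ij}=\partial_ju_i$, and $E=\frac12(H+H^T+H^TH)$ for the strain. The stored energy is
\begin{equation}\label{energy}
W(x,E)=R:E+\frac{\lambda}{2}(\tr E)^2+\mu\,E:E+\frac16D(E,E,E)+O(|E|^4),
\end{equation}
and the stress is $S=(I+H)\,\partial_EW$. Here $\lambda,\mu$ are the Lam\'e parameters, and $D(x)$ is a symmetric trilinear form on symmetric matrices. The $56$ components of $D$ are the third order moduli; we do not assume that $D$ is isotropic. The energy $W$ and the density $\rho$ are smooth up to $\partial\Omega$. For $R=0$ and isotropic $D$, this is the model of \cite{dHUW,UZ21,UZ24}.

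Fix a nonempty open set $\Gamma\subset\partial\Omega$. For $f\in C_c^\infty((0,T]\times\Gamma)$ we consider the problem
\begin{equation}\label{ibvp}
\begin{split}
&\rho\,\partial_t^2u-\nabla\cdot S(x,\nabla u)=0\quad\text{in }(0,T)\times\Omega,\\
&u=f\quad\text{on }(0,T)\times\partial\Omega,\qquad u=\partial_tu=0\quad\text{at }t=0,
\end{split}
\end{equation}
and the local displacement-to-traction map
\[
\Lambda:f\mapsto S(x,\nabla u)\nu\big|_{(0,T)\times\Gamma}.
\]
The inverse problem is to find $R$ from $\Lambda$, with all other coefficients unknown as well. Linearizing at $u=0$ gives the usual equation of elastodynamics with residual stress \cite{Ra,HU,UW},
\begin{equation}\label{lin}
\cL u:=\rho\,\partial_t^2u-\nabla\cdot S^L(u)=0,\qquad
S^L(u)=(\nabla u)R+\lambda(\nabla\cdot u)I+\mu(\nabla u+\nabla u^T),
\end{equation}
with boundary map $\Lambda^{\mathrm{lin}}$.

We assume throughout that
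\begin{equation}\label{pos}
\rho>0,\qquad \lambda+\mu>0,\qquad \mu I+R\ \text{is positive definite}\qquad\text{on }\overline\Omega .
\end{equation}
Then \eqref{ibvp} is well posed for small data by the energy method of \cite{DH}; see \cite{dHUW} for the case $R=0$. Put
\[
A_S=\frac{\mu I+R}{\rho},\qquad A_P=A_S+bI,\qquad b=\frac{\lambda+\mu}{\rho}.
\]
The \textit{P}- and \textit{S}-waves follow the geodesics of the metrics $g_P=A_P^{-1}$ and $g_S=A_S^{-1}$. These metrics are in general not conformally Euclidean. Objects attached to a second medium carry a tilde. Our result is the following.

\begin{theorem}\label{main}
Let two media in $\Omega$ satisfy \eqref{equil}, \eqref{energy} and \eqref{pos}. Suppose that for every $T>0$ and every $f\in C_c^\infty((0,T]\times\Gamma)$ we have $\Lambda(\epsilon f)=\wt\Lambda(\epsilon f)$ for all sufficiently small $\epsilon$. Then
\[
(R,\rho,\lambda,\mu,D)=(\wt R,\wt\rho,\wt\lambda,\wt\mu,\wt D)\quad\text{in }\overline\Omega .
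\]
\end{theorem}

Trapped rays, conjugate points and a non-convex boundary are all allowed. Large stresses occur naturally in \eqref{energy}. For example, a prestrained compressible neo-Hookean solid has energy $\frac12\tr(FBF^T)+\Psi(x,\det F)$, where $F=I+H$ and $B(x)>0$. This is of the form \eqref{energy} with $R=B+\Psi'I$, $\mu=-\Psi'$ and $\lambda+\mu=\Psi''$, the derivatives being taken at $\det F=1$. The theorem has two limitations. It uses arbitrarily long times, and it does not cover those terms of Man's general law \cite{Man} that make the incremental stiffness anisotropic.

Finding $R$ without cutting the body is a long-standing problem \cite{Ho,Man}. For the linear model, Robertson \cite{Ro} and Rachele \cite{Ra} proved uniqueness results at the boundary. Hansen and Uhlmann \cite{HU} showed that $\Lambda^{\mathrm{lin}}$ determines the lens relations of $g_P$ and $g_S$. Even where lens rigidity is available \cite{SUV}, this gives each metric only up to its own diffeomorphism, and so it does not give $R$. The interior results we know are of a different kind: \cite{IWY} uses initial states prepared throughout the body, and \cite{SW} treats small stresses. For $R=0$, the linear problem with full boundary data has recently been solved without geometric conditions \cite{OAI,DDDZ}. To our knowledge, interior uniqueness for $R$ from the displacement-to-traction map, linear or nonlinear, has been open. The linear case is not settled here.

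We start from an idea of Uhlmann and Zhai \cite{UZ24}. For $R=0$, they found that the quadratic part of the strain puts the quantity $\rho^{-3/2}(\lambda+\mu)$ into the interaction of two \textit{S}-waves with a \textit{P}-wave. They used this to recover $\rho$ once the wavespeeds are known, for simple or convexly foliated metrics; see \cite{UZ26} for non-trapping metrics. We use the same interaction for a further purpose. No choice of $D$ can switch it off, so it marks the points of the body. Since it involves both kinds of waves, it forces the two diffeomorphisms to coincide. Since $A_P-A_S$ is scalar, the common diffeomorphism is conformal, and Liouville's theorem makes it the identity. The density then follows as in \cite{UZ24}, and the equilibrium equation separates $R$ from $\mu$. All of this is done near one point, and unique continuation carries the data to the next point.

The use of nonlinear interactions in inverse problems goes back to \cite{KLU}. The passage from intersecting rays to distance functions is in the spirit of \cite{KLU10,FLO}. Liouville's theorem was used to remove a gauge by Lionheart \cite{Li}. Our last step uses the acoustic radiation force, which is familiar in elastography \cite{Sar}.

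Section \ref{go} constructs geometric optics solutions. Section \ref{bdry} treats boundary determination and unique continuation. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Geometric optics solutions}\label{go}
Our waves travel only a short distance. Real phases therefore suffice, in place of the Gaussian beams of \cite{UZ24}. This section does not use \eqref{equil}.

\subsection{The linearized operator}
Let $\varepsilon=\frac12(H+H^T)$. Expanding \eqref{energy} in $H$ gives
\[
W=R:H+\tfrac12Q(H,H)+\tfrac16G(H,H,H)+O(|H|^4),
\]
where the symmetric multilinear forms $Q$ and $G$ are determined by
\begin{equation}\label{QG}
\begin{split}
Q(H,H)&=R:H^TH+\lambda(\tr\varepsilon)^2+2\mu\,\varepsilon:\varepsilon,\\
G(H,H,H)&=3\lambda(\tr\varepsilon)\tr(H^TH)+6\mu\,\varepsilon:H^TH+D(\varepsilon,\varepsilon,\varepsilon).
\end{split}
\end{equation}
We extend them complex multilinearly. Let $e_1,e_2$ be orthonormal, and put $\omega=e_1\otimes e_2-e_2\otimes e_1$. Take $H=t\omega+e_1\otimes e_1$ in \eqref{QG} and compare the coefficients of $t^2$. This gives
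\begin{equation}\label{key}
G(\omega,\omega,e_1\otimes e_1)=2(\lambda+\mu),
\end{equation}
whatever $D$ is.

The operator in \eqref{lin} can be written as
\begin{equation}\label{L}
\cL u=\rho\,\partial_t^2u-\partial_j(\rho A_S^{jl}\partial_lu)-\nabla(\rho b\,\nabla\cdot u)-(\nabla u)^T\nabla\mu+(\nabla\cdot u)\nabla\mu .
\end{equation}
For real $u$ set
\[
\begin{split}
\mathcal H&=\tfrac{\rho}{2}\big(|\partial_tu|^2+A_S^{jl}\partial_ju\cdot\partial_lu+b(\nabla\cdot u)^2+|u|^2\big),\\
J^j&=\rho\big(A_S^{jl}\partial_tu\cdot\partial_lu+b(\nabla\cdot u)\partial_tu_j\big).
\end{split}
\]
Then $\partial_t\mathcal H-\nabla\cdot J=\partial_tu\cdot\cL u+O(\mathcal H)$, and $|J\cdot\xi|\le A_P(\xi,\xi)^{1/2}\mathcal H$ by the Cauchy--Schwarz inequality. Hence the Dirichlet problem for $\cL$ is well posed, and supports propagate with at most unit speed in the metric $g_P$. For smooth data with compact support in time, every Sobolev norm of the solution grows at most exponentially.

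In the rest of this section, $\cL$ and $\wt\cL$ are given on a smooth bounded domain $\Omega_1$. For $f\in C_c^\infty(\R\times\Omega_1)$, let $u_+^f$ and $u_-^f$ solve $\cL u=f$ with zero Dirichlet data, and vanish for $t\ll0$ and for $t\gg0$ respectively.

\subsection{Rays and phases}\label{rays}
Let $x_0\in\Omega_1$, and let $\psi$ be smooth with $\psi(x_0)=0$ and $\nabla\psi(x_0)\ne0$. Put $\Sigma=\{\psi=0\}$. Suppose that near $x_0$ the coefficients of $\cL$ and $\wt\cL$ agree on $\{\psi\le0\}$.

A covector $(\tau,\xi)$ at $x$ has \emph{type} $\bullet\in\{P,S\}$ if $\tau^2=A_\bullet(\xi,\xi)\neq0$. The ray that carries it has velocity $v=-A_\bullet\xi/\tau$. We only use points $x$ close to $x_0$ and vectors $\xi$ nearly parallel to $\pm\nabla\psi(x_0)$. Then $v\cdot\nabla\psi\ne0$. We call the covector \emph{incoming} if $v\cdot\nabla\psi>0$, and \emph{outgoing} otherwise.

Choose a small ball $U$ about $x_0$, then a small $\delta>0$, and then restrict $x$ and $\xi$ further, so that the following holds for $|t|\le2\delta$. The ray through $(0,x)$ stays well inside $U$, and $\psi$ is strictly monotone on it. It lies in $\{\psi<0\}$ for $t\le-\delta$ if it is incoming, and for $t\ge\delta$ if it is outgoing. Its \emph{companion} is the ray of the second medium that has the same type and coincides with it, covector included, in $\{\psi\le0\}$. We may assume that the companion has the same properties. These choices will be shrunk finitely many times.

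We use phases $\varphi=\tau t+\phi$, where
\[
A_\bullet(\nabla\phi,\nabla\phi)=\tau^2\ \text{ in }U,\qquad \nabla\phi(x)=\xi .
\]
They are obtained by prescribing $\phi/\tau$ on $\Sigma$ as a small quadratic polynomial in local coordinates. The same Cauchy data give a phase $\wt\varphi$ for the second medium, and $\wt\varphi=\varphi$ on $\{\psi\le0\}$. The Hessian of $\phi$ at $x$ can be changed by any small symmetric matrix that annihilates $v$. Indeed, the eikonal equation fixes only its product with $v$, and the Riccati flow along the ray is a local diffeomorphism.

\subsection{\textit{S}-waves and \textit{P}-waves}
For an amplitude $a$ and a function $h$ of one variable, \eqref{L} gives
\[
\cL\big(a\,h(\varphi)\big)=(\cL_0a)\,h''(\varphi)+(\cL_1a)\,h'(\varphi)+(\cL a)\,h(\varphi).
\]
Here, with $\xi=\nabla\phi$,
\[
\begin{split}
\cL_0a={}&\rho\big(\tau^2-A_S(\xi,\xi)\big)a-\rho b\,(a\cdot\xi)\xi,\\
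\cL_1a={}&2\rho\tau\,\partial_ta-2\rho\,(A_S\xi)\cdot\nabla a-\big(\nabla\cdot(\rho A_S\xi)\big)a\\
&-\rho b\,(\nabla\cdot a)\xi-\nabla(\rho b\,a\cdot\xi)-(a\cdot\nabla\mu)\xi+(a\cdot\xi)\nabla\mu .
\end{split}
\]
The kernel of $\cL_0$ is $\xi^\perp$ for type $S$ and $\R\xi$ for type $P$. Let $\Pi$ be the orthogonal projection onto this kernel.

\begin{lemma}\label{transport}
If $a=\Pi a$, then
\[
\Pi\cL_1a=2\tau\sqrt\rho\;\Pi\big(\partial_t+v\cdot\nabla+\tfrac12\nabla\cdot v\big)(\sqrt\rho\,a).
\]
\end{lemma}
\begin{proof}
For type $S$, each of the last four terms of $\cL_1a$ is parallel to $\xi$ or contains $a\cdot\xi=0$. The first three terms give the formula.

For type $P$, the projection has rank one, so it suffices to compare the scalar products of both sides with a real $a$ parallel to $\xi$. The two terms with $\nabla\mu$ cancel. The two terms with $b$ give $-\nabla\cdot(\rho b|a|^2\xi)$. Both products therefore equal $\tau\big(\partial_t(\rho|a|^2)+\nabla\cdot(\rho|a|^2v)\big)$.
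\end{proof}

As in \cite{Lax}, we now solve
\[
\cL_0a_0=0,\qquad \cL_0a_{k+1}+\cL_1a_k+\cL a_{k-1}=0\quad(k\ge0,\ a_{-1}=0).
\]
The part $(I-\Pi)a_{k+1}$ is found algebraically. By Lemma \ref{transport}, the part $\Pi a_k$ solves a linear ordinary differential equation along the rays. On $\R\times\Sigma$ we prescribe a real $a_0=\Pi a_0$ with small support, and $\Pi a_k=0$ for $k\ge1$. All the $a_k$ are then supported in a thin tube of rays. The same data give amplitudes $\wt a_k$, with $\wt a_k=a_k$ on $\{\psi\le0\}$.

We record two consequences of Lemma \ref{transport}. The density $\rho|a_0|^2$ is conserved by the flow of $v$. Moreover,
\begin{equation}\label{amp}
\sqrt{\wt\rho}\;\wt a_0=\sqrt\rho\;a_0\qquad\text{if }A_\bullet=\wt A_\bullet\text{ in }U.
\end{equation}

\subsection{Exact solutions}\label{exact}
Let $h_0,\dots,h_N$ be smooth functions with $h_k'=h_{k-1}$, and put $w=\sum_{k=0}^Na_kh_k(\varphi)$. Then
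\begin{equation}\label{rem}
\cL w=(\cL_1a_N+\cL a_{N-1})\,h_{N-1}(\varphi)+(\cL a_N)\,h_N(\varphi).
\end{equation}
For an incoming phase, take $\chi(t)$ equal to $0$ for $t\le-2\delta$ and to $1$ for $t\ge-\delta$. The source $f=[\cL,\chi]w$ is supported in $\{\psi<0\}$, and it is the same for both media. For $t\le2\delta$ we have $u_+^f=\chi w+r$, where $r$ is the forward solution of $\cL r=-\chi\cL w$. The same holds for $\wt u_+^f$. For an outgoing phase we reverse time and obtain $u_-^f$ and $\wt u_-^f$.

A \emph{beam} is such a solution with $h_k(\sigma)=(\mathrm i\varrho)^{-k}e^{\mathrm i\varrho\sigma}$, where $\varrho$ is a large parameter. We fix $N$ so large that $r=O(\varrho^{-10})$ in $C^1$.

\section{Boundary determination and unique continuation}\label{bdry}
\subsection{Boundary determination}
Boundary determination for \eqref{lin} is due to Rachele \cite{Ra}. We prove the local form that we need, using concentrating solutions in the manner of \cite{KV}.

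\begin{proposition}\label{jets}
If $\Lambda^{\mathrm{lin}}=\wt\Lambda^{\mathrm{lin}}$ for all $T$, then $(\rho,\lambda,\mu,R)$ and $(\wt\rho,\wt\lambda,\wt\mu,\wt R)$ agree to infinite order on $\Gamma$.
\end{proposition}
\begin{proof}
Let $s>0$ be large. Suppose that $s^2\rho u=\nabla\cdot S^L(u)$, that $\wt u$ solves the corresponding equation for the second medium, and that both traces are supported in $\Gamma$. The Laplace transform in $t$ and Green's formula give
\begin{equation}\label{aless}
\int_\Omega s^2(\rho-\wt\rho)\,u\cdot\wt u+(Q-\wt Q)(\nabla u,\nabla\wt u)\,\mathrm dx=0 .
\end{equation}
Let $r$ be the distance to $\partial\Omega$. Assume inductively, for some $k\ge0$, that $\rho-\wt\rho=r^k\rho_k+O(r^{k+1})$ near $\Gamma$, and likewise for the other coefficients, with leading terms $\lambda_k,\mu_k,R_k$. Then $R_k\nu=0$. This follows from the boundary condition in \eqref{equil} if $k=0$, and from the divergence condition if $k\ge1$. We must show that the leading terms vanish at a given $p\in\Gamma$.

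Take $p$ as the origin, $e_3$ as the inner normal, and $e_1$ as any unit tangent vector. Let $\zeta=(\mathrm i\theta,0,-\kappa)$ with $\theta\in\R$ and $\kappa>0$. Since $R(p)e_3=0$, the function $ae^{\zeta\cdot y}$ solves the equation with $s=1$ and coefficients frozen at $p$ in each of the cases
\[
\begin{split}
&a\cdot\zeta=0,\quad \mu\kappa^2=\rho+(\mu+R_{11})\theta^2;\\
&\theta=0,\quad a=e_3,\quad(\lambda+2\mu)\kappa^2=\rho .
\end{split}
\]
Choose coordinates $y=x+O(|x|^2)$ with $y_3=r$, and a real cutoff $\chi$ equal to $1$ near $0$. Put $s=1/h$ and $w_h=\chi(y/\sqrt h)\,ae^{\zeta\cdot y/h}$.

Let $r_1$ be the distance to a compact neighborhood of $p$ in $\Gamma$. For a small $\alpha>0$ set
\[
\|w\|_h=\|e^{\alpha r_1/h}w\|_{L^2}+\|e^{\alpha r_1/h}h\nabla w\|_{L^2}.
\]
Then $\|w_h\|_h=O(h)$, and $\rho w_h-h^2\nabla\cdot S^L(w_h)$ is $O(h^{3/2})$ in the weighted $L^2$ norm. G\aa rding's inequality on $H^1_0$ survives conjugation by the weight when $\alpha$ is small. Hence the exact solution $u$ with the same trace as $w_h$ satisfies $\|u-w_h\|_h=O(h^{3/2})$.

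Do the same for the second medium, with data $a',\zeta',\kappa'$ and the same $\theta$, and let $\wt u$ be the complex conjugate of the result. The differences of the coefficients are $O(r_1^k)$ throughout $\Omega$. Multiplying \eqref{aless} by $h^{-k}$ and letting $h\to0$, we obtain
\[
(a\cdot\overline{a'})X+\mu_k(a\cdot\overline{\zeta'})(\overline{a'}\cdot\zeta)+\lambda_k(a\cdot\zeta)\overline{(a'\cdot\zeta')}=0,
\]
where $X=\rho_k+\theta^2(R_k)_{11}+\mu_k(\theta^2+\kappa\kappa')$.

The choice $a=a'=e_2$ gives $X=0$. The choice $a=(\kappa,0,\mathrm i\theta)$, $a'=(\kappa',0,\mathrm i\theta)$ then gives $\mu_k\theta^2(\kappa+\kappa')^2=0$, so $\mu_k=0$. Since $X=0$ for all $\theta$ and all $e_1$, and $R_k\nu=0$, we get $\rho_k=0$ and $R_k=0$. Finally, $\theta=0$ and $a=a'=e_3$ give $\lambda_k=0$.
\end{proof}

\subsection{Unique continuation}
The next result is essentially that of Uhlmann and Wang \cite{UW}. We include a proof because we apply it where \eqref{equil} may fail.

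\begin{proposition}\label{ucp}
Let $O_1\subset O_2$ be nonempty open sets, with $O_2$ connected, and let \eqref{pos} hold in $O_2$. Let $z\in C(\R;H^1(O_2))$ grow at most exponentially, and vanish for $t\ll0$ or for $t\gg0$. If $\cL z=0$ in $\R\times O_2$ and $z=0$ in $\R\times O_1$, then $z=0$.
\end{proposition}
\begin{proof}
Put $\mathcal P=\rho^{-1}\nabla\cdot S^L-s^2$. By the Laplace transform, it suffices to show that a solution of $\mathcal Pz=0$ in $O_2$ which vanishes in $O_1$ is zero. Such a solution is smooth. If it is not zero, we can touch its support from outside by a ball. This gives $x_1\in\operatorname{supp}z$ and a smooth $\psi$ with $\psi(x_1)=0$ and $\nabla\psi(x_1)\ne0$, such that $\psi<0$ on $\operatorname{supp}z\setminus\{x_1\}$ near $x_1$.

We use the Carleman estimate with two large parameters \cite{EI}. Let $\mathcal A$ be a scalar second order elliptic operator with smooth real coefficients. Let $\ell=e^{\beta\psi}$ and $\sigma=\varrho\beta$, and let $\|\cdot\|$ be the $L^2$ norm with weight $e^{2\varrho\ell}$. For $\beta$ large, $\varrho\ge\varrho_0(\beta)$, and $w$ supported in a small ball about $x_1$ on which $\frac12\le\ell\le2$,
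\[
\beta\sum_{j=0}^2\sigma^{3-2j}\|\nabla^jw\|^2\le C\|\mathcal Aw\|^2,
\]
with $C$ independent of $\beta$ and $\varrho$.

Let $w$ now be vector valued, and put $m=\nabla\cdot w$. By \eqref{L},
\[
\begin{split}
|A_S^{jl}\partial_j\partial_lw|&\le C\big(|\nabla m|+|\nabla w|+|w|+|\mathcal Pw|\big),\\
|A_P^{jl}\partial_j\partial_lm|&\le C\big(|\nabla^2w|+|\nabla w|+|w|+|\nabla\mathcal Pw|\big).
\end{split}
\]
The Carleman estimate therefore gives
\[
\begin{split}
\beta\sum_{j=0}^2\sigma^{4-2j}\|\nabla^jw\|^2&\le C\sigma\big(\|\nabla m\|^2+\|\nabla w\|^2+\|w\|^2+\|\mathcal Pw\|^2\big),\\
\beta\sigma\|\nabla m\|^2&\le C\big(\|\nabla^2w\|^2+\|\nabla w\|^2+\|w\|^2+\|\nabla\mathcal Pw\|^2\big).
\end{split}
\]
Fix $\beta$ large. For large $\varrho$ we can absorb terms and obtain
\[
\|w\|^2\le C\sigma\big(\|\mathcal Pw\|^2+\|\nabla\mathcal Pw\|^2\big).
\]
Apply this to $w=\chi z$, with a cutoff $\chi$ equal to $1$ near $x_1$. On the support of $\mathcal Pw$ we have $\ell\le1-c$ for some $c>0$. Letting $\varrho\to\infty$ shows that $z=0$ near $x_1$, a contradiction.
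\end{proof}

\section{Proof of the main theorem}\label{proof}
\subsection{Second order linearization}
We follow \cite{UZ21,UZ24}. Take the boundary value $\epsilon_1f^{(1)}+\epsilon_2f^{(2)}$ in \eqref{ibvp} and expand in $\epsilon_1,\epsilon_2$. The first order terms $u^{(1)},u^{(2)}$ solve \eqref{lin}, so $\Lambda^{\mathrm{lin}}=\wt\Lambda^{\mathrm{lin}}$. The coefficient $u^{(12)}$ of $\epsilon_1\epsilon_2$ has zero initial and boundary values, and it solves
\[
\cL u^{(12)}=\nabla\cdot G(\nabla u^{(1)},\nabla u^{(2)},\cdot).
\]
The corresponding coefficient of $\Lambda$ is
\[
\Lambda''(f^{(1)},f^{(2)})=\big(S^L(u^{(12)})+G(\nabla u^{(1)},\nabla u^{(2)},\cdot)\big)\nu .
\]
Let $u^{(0)}$ solve \eqref{lin} and vanish for large $t$, with trace $f^{(0)}$ supported in $\Gamma$. Integration by parts gives
\begin{equation}\label{second}
\iint_{\R\times\Gamma}\Lambda''(f^{(1)},f^{(2)})\cdot f^{(0)}=\iint_{\R\times\Omega}G(\nabla u^{(1)},\nabla u^{(2)},\nabla u^{(0)}).
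\end{equation}
By translation in time, $f^{(1)}$ and $f^{(2)}$ may start at any finite time.

\subsection{An integral identity}
Push a small part of $\Gamma$ outwards. This gives a smooth domain $\Omega_1\supset\Omega$ such that $O_0=\Omega_1\setminus\overline\Omega$ is nonempty and connected, and $\overline{O_0}\cap\partial\Omega\subset\Gamma$. By Proposition \ref{jets}, the coefficients of $\cL$ and $\wt\cL$ extend smoothly to $\overline{\Omega_1}$ so that they agree in $O_0$ and satisfy \eqref{pos}. Define
\[
\mathcal I(f_1,f_2,f_0)=\iint_{\R\times\Omega}G(\nabla u_+^{f_1},\nabla u_+^{f_2},\nabla u_-^{f_0})\,\mathrm dx\,\mathrm dt .
\]
Call an open set $O\subset\Omega_1$ \emph{known} if it is connected and contains $O_0$, the coefficients $\rho,\lambda,\mu,R$ of the two media agree in $O$, and $D=\wt D$ in $O\cap\Omega$.

\begin{lemma}\label{identity}
If $O$ is known, then $\mathcal I=\wt{\mathcal I}$ for all sources in $C_c^\infty(\R\times O)$.
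\end{lemma}
\begin{proof}
Let $f$ be supported in $\R\times O_0$. The trace of $u_+^f$ on $\partial\Omega$ is supported in $\Gamma$. Inside $\Omega$, replace $u_+^f$ by the solution for the second medium with the same trace. Since $\Lambda^{\mathrm{lin}}=\wt\Lambda^{\mathrm{lin}}$, the tractions match across the interface, so the resulting function is $\wt u_+^f$. Thus $u_+^f=\wt u_+^f$ in $O_0$ and on $\partial\Omega$. By time reversal the same holds for $u_-^f$. Now \eqref{second} gives $\mathcal I=\wt{\mathcal I}$ for sources in $O_0$.

For such $f$, Proposition \ref{ucp} gives $u_\pm^f=\wt u_\pm^f$ in $O$. Next let $f$ be supported in $\R\times O$. The reciprocity relation $\iint u_\pm^f\cdot g=\iint f\cdot u_\mp^g$ shows that $u_\pm^f=\wt u_\pm^f$ in $O_0$. Proposition \ref{ucp} extends this equality to $O$.

Now fix two of the three sources in $O$, and denote their solutions by $u',u''$. As a function of the remaining source $f_j$, we have $\mathcal I=\iint z\cdot f_j$, where
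\[
\cL z=-\nabla\cdot\big(\mathbf 1_\Omega\,G(\nabla u',\nabla u'',\cdot)\big)\quad\text{in }\R\times\Omega_1,
\]
with zero Dirichlet data. This equation is solved forward in time if $j=0$, and backward otherwise. Its right side is smooth in $t$ with values in $H^{-1}$, and it grows at most exponentially together with its time derivatives. So $z$ is exponentially bounded in $H^1$.

The right sides for the two media agree in $O$, and hence $\cL(z-\wt z)=0$ there. By Proposition \ref{ucp}, if $\mathcal I=\wt{\mathcal I}$ for all $f_j$ in $O_0$, then the same is true for all $f_j$ in $O$. We apply this for $j=0,1,2$ in turn.
\end{proof}

The main step is the following local statement.

\begin{proposition}\label{local}
Let $O$ be known, let $x_0\in\Omega_1$, and let $\psi$ be as in Section \ref{rays}. Suppose that near $x_0$ we have $\{\psi<0\}\subset O$ and $\{\psi>0\}\subset\Omega$. Then the union of $O$ with some ball about $x_0$ is known.
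\end{proposition}

We prove it in Sections \ref{ssp}--\ref{Dsec}. By Lemma \ref{identity}, the identity $\mathcal I=\wt{\mathcal I}$ holds for the sources of Section \ref{exact}.

\subsection{Construction of S-S-P and P-P-S waves}\label{ssp}
Fix $x$ near $x_0$ with $\psi(x)>0$. Fix a type $\bullet$, and let $\circ$ be the other type. For $\xi,\xi'$ on the ellipsoid $\mathcal E=\{A_\bullet(\xi,\xi)=1\}$ and $k\in\R^2$, put
\[
\eta=k_1\xi+k_2\xi',\qquad q(k)=(k_2-k_1)^2-A_\circ(\eta,\eta).
\]
If $\xi=\xi'$, then $q=(k_2-k_1)^2-\beta^2(k_1+k_2)^2$, with $\beta^2=A_\circ(\xi,\xi)\notin\{0,1\}$. Up to scaling, $q$ then has two simple real zeros, and at each of them $k_1$, $k_2$ and $k_1\pm k_2$ are nonzero. This persists for $\xi'$ near $\xi$. For each zero, the covectors
\begin{equation}\label{triple}
k_1(-1,\xi),\qquad k_2(1,\xi'),\qquad -(k_2-k_1,\eta)
\end{equation}
have types $\bullet,\bullet,\circ$ and add up to zero. We call them a \emph{resonant triple}.

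We take $\xi$ and $\xi'$ close to the direction of $\nabla\psi(x_0)$. Then all three covectors are of the kind allowed in Section \ref{rays}. The first is incoming and the second is outgoing.

A \emph{polarization} for a vector $\xi$ is a multiple of $\xi\otimes\xi$ for type $P$, and a matrix $a\otimes\xi$ with $a\perp\xi$ for type $S$. A trilinear form \emph{vanishes on a triple} if it vanishes for every choice of the three polarizations. The next lemma removes the resonance condition, and with it the dependence on $R$.

\begin{lemma}\label{algebra}
Suppose that a trilinear form $F$ vanishes on both triples \eqref{triple}, for all $(\xi,\xi')$ in a nonempty open set of such pairs. Then $F(H_1,H_2,H_3)=0$ whenever $H_1,H_2,H_3$ are polarizations of types $\bullet,\bullet,\circ$ for three coplanar vectors. If $\bullet=S$, then in particular
\[
F(\omega,\omega,e_1\otimes e_1)=0 .
\]
\end{lemma}
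\begin{proof}
Write each polarization of type $S$ in the form $(m\times\xi)\otimes\xi$, with a fixed vector $m$ for each argument. Then every polarization is a quadratic function of its vector. The value of $F$ on the polarizations for $\xi,\xi',\eta$ is thus a quadratic form $F_{\xi,\xi'}(k)$ in $k$, with coefficients polynomial in $(\xi,\xi')$.

On the given open set, $F_{\xi,\xi'}$ vanishes at both zeros of $q$, so it is a multiple of $q$. Linear dependence of these two forms is an analytic condition on the connected manifold $\mathcal E\times\mathcal E$. It therefore holds for all pairs.

Replace $(\xi',k_2)$ by $(-\xi',-k_2)$. This does not change the value of $F$, so $F_{\xi,\xi'}$ is also a multiple of $(k_1+k_2)^2-A_\circ(\eta,\eta)$. This form differs from $q$, but has the same nonzero coefficient of $k_1^2$. The two forms are thus linearly independent, and $F_{\xi,\xi'}=0$. This proves the first assertion when the first two vectors are independent, and the general case follows by continuity.

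For the last assertion, note that $e_1\otimes e_2$ and $e_2\otimes e_1$ are polarizations of type $S$ for vectors in the plane of $e_1$ and $e_2$.
\end{proof}

\begin{lemma}\label{interaction}
Consider a triple \eqref{triple} in which $\xi$ and $\xi'$ are not parallel.
\begin{enumerate}
\item If $G(x)$ does not vanish on the triple, then the three companion rays have a common point with $|t|\le2\delta$, at which their covectors add up to zero.
\item If $A_P=\wt A_P$ and $A_S=\wt A_S$ in $U$, then $(\rho^{-3/2}G-\wt\rho^{-3/2}\wt G)(x)$ vanishes on the triple.
\end{enumerate}
\end{lemma}
\begin{proof}
Both media are invariant under time reversal. We may therefore assume that two of the covectors are incoming. Label these $1,2$, and label the outgoing one $0$.

Choose phases $\varphi_j$ as in Section \ref{rays}. Their sum $\Theta$ is independent of $t$ and has a critical point at $x$. The two rays of type $\bullet$ have non-parallel velocities. Add to the Hessians of their phases small multiples of nonnegative matrices whose kernels are the lines of these velocities. The sum of the two matrices is positive definite, so we can make the critical point nondegenerate.

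Given polarizations $a^{(j)}\otimes\xi_j$, take the leading amplitudes $\beta_j\mathbf a_j$. Here $\mathbf a_j$ is a time-independent solution of the transport equation with $\mathbf a_j(x)=a^{(j)}$. The function $\beta_j\ge0$ is constant along rays, equals $1$ at $(0,x)$, and is supported in a thin tube. Insert the three beams into $\mathcal I$.

Since $\psi$ increases along ray $1$ and decreases along ray $0$, these rays meet only at $(0,x)$. Their companions do not meet in $\{\psi\le0\}$. For thin tubes, the product of the amplitudes is thus supported in $\{\psi>0\}$ in both media. In the first medium its support is close to $(0,x)$. Stationary phase in the space variables gives
\begin{equation}\label{sp}
\mathcal I=c_0\,\varrho^{3/2}e^{\mathrm i\varrho\Theta(x)}\Big(G(x)\big(a^{(1)}\otimes\xi_1,a^{(2)}\otimes\xi_2,a^{(0)}\otimes\xi_0\big)+o(1)\Big).
\end{equation}
The constant $c_0\ne0$ depends only on the Hessian of $\Theta$ and on $\int\beta_1\beta_2\beta_0(t,x)\,\mathrm dt>0$.

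Suppose that the conclusion of (1) fails. For sufficiently thin tubes, the sum of the phases $\wt\varphi_j$ then has no critical point on the common support of the amplitudes of the second medium. Integration by parts gives $\wt{\mathcal I}=O(1)$. This contradicts \eqref{sp} for a suitable choice of polarizations.

In case (2), the two media have the same phases. By \eqref{amp}, $\wt{\mathcal I}$ is given by \eqref{sp} with $G$ replaced by $(\rho/\wt\rho)^{3/2}\wt G$. The claim follows from $\mathcal I=\wt{\mathcal I}$.
\end{proof}

\subsection{Uniqueness of the two metrics}
Let $d$ and $\wt d$ be the lengths of short geodesics of $g_S$ and $\wt g_S$. Consider the incoming \textit{S}-ray through $(0,x_0)$ whose spatial covector is parallel to $\nabla\psi(x_0)$, and let $y_*$ be its position at time $-\delta$. For $x$ near $x_0$ and $y$ near $y_*$, let $\gamma_y$ be the unit speed geodesic of $g_S$ with
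\[
\gamma_y(0)=x,\qquad\gamma_y(-d(x,y))=y .
\]
Let $\wt\gamma_y$ be its companion. We write $\nabla d$ for the gradient in the first variable.

Fix $x$ with $\psi(x)>0$. Take $\bullet=S$, $\xi=\nabla d(x,y)$ and $\xi'=\nabla d(x,y')$. The first two rays of \eqref{triple} are then $t\mapsto\gamma_y(t)$ and $t\mapsto\gamma_{y'}(-t)$. The map $y\mapsto\xi\in\mathcal E$ is open.

By Lemma \ref{algebra} and \eqref{key}, the hypothesis of Lemma \ref{interaction}(1) holds for one of the two triples, for a dense set of pairs $(y,y')$. Passing to limits, we find for \emph{every} pair a number $s$ and a nontrivial zero $k$ of $q$ such that
\begin{gather}
\wt\gamma_y(s)=\wt\gamma_{y'}(-s)=:\wt x,\label{meet}\\
(k_2-k_1)^2=\wt A_P(\wt x)(\wt\eta,\wt\eta),\qquad\wt\eta=k_1\nabla\wt d(\wt x,y)+k_2\nabla\wt d(\wt x,y').\label{res}
\end{gather}
The number $s$ is small when $(x,y,y')$ is close to $(x_0,y_*,y_*)$, because $\psi$ increases along both $\wt\gamma_y$ and $\wt\gamma_{y'}$.

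We claim that $s=0$. By \eqref{meet},
\begin{equation}\label{seq}
\wt d(\wt\gamma_y(s),y')+s=d(x,y').
\end{equation}
The $s$-derivative of the left side is close to $2$. So \eqref{seq} defines $s$ as a smooth function of $(y,y')$, and $s(y,y)=0$.

Differentiate \eqref{seq} in $y'$. By \eqref{meet}, the point $\wt x$ lies on $\wt\gamma_{y'}$, which coincides with $\gamma_{y'}$ near $y'$. Hence $\wt d(\wt x,\cdot)$ and $d(x,\cdot)$ have the same gradient at $y'$. These two terms cancel, and we are left with $\nabla_{y'}s=0$. This proves the claim.

Consequently $\Phi(x):=\wt\gamma_y(0)$ does not depend on $y$. If $\psi(x)\le0$, the same formula gives $\Phi(x)=x$. Taking $y=y_*$ shows that $\Phi$ is smooth in a full neighborhood of $x_0$. We have $\Phi'(x_0)=I$ and $\wt d(\Phi(x),y)=d(x,y)$. Differentiation in $x$ gives
\[
\nabla d(x,y)=\Phi'(x)^T\,\nabla\wt d(\Phi(x),y).
\]
Write $\wt\xi=\nabla\wt d(\Phi(x),y)$. Then $\wt A_S(\wt\xi,\wt\xi)=1=A_S(\xi,\xi)$. Also, \eqref{res} with $y'=y$ gives
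\[
\wt A_P(\wt\xi,\wt\xi)=\frac{(k_2-k_1)^2}{(k_1+k_2)^2}=A_P(\xi,\xi).
\]
The vectors $\xi$ fill an open subset of $\mathcal E$, so
\begin{equation}\label{iso}
\Phi'A_\bullet\Phi'^T=\wt A_\bullet\circ\Phi\qquad\text{for both }\bullet=P\text{ and }\bullet=S .
\end{equation}
On $\{\psi\le0\}$ these identities hold trivially.

Subtracting one from the other, we obtain $b\,\Phi'\Phi'^T=(\wt b\circ\Phi)I$. Thus $\Phi$ is a smooth conformal map of a ball in $\R^3$. By Liouville's theorem it is a M\"obius transformation. It is the identity on an open set, and hence everywhere. After shrinking $U$, we conclude from \eqref{iso} that
\begin{equation}\label{metrics}
A_S=\wt A_S,\qquad A_P=\wt A_P,\qquad b=\wt b\qquad\text{in }U.
\end{equation}

\subsection{Determination of $\rho$, $\lambda$, $\mu$ and $R$}
By Lemmas \ref{interaction}(2) and \ref{algebra}, the form $\rho^{-3/2}G-\wt\rho^{-3/2}\wt G$ vanishes on $(\omega,\omega,e_1\otimes e_1)$ at every $x$ near $x_0$ with $\psi(x)>0$. By \eqref{key}, this means that
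\[
\rho^{-1/2}\,b=\wt\rho^{-1/2}\,\wt b .
\]
Since $b=\wt b>0$, we get $\rho=\wt\rho$.

Now \eqref{metrics} gives $(\mu-\wt\mu)I=\wt R-R$. The right side is divergence free in $\Omega$ by \eqref{equil}. So $\mu-\wt\mu$ is locally constant in $\{\psi>0\}$, and it vanishes on $\Sigma$. Hence $\mu=\wt\mu$ and $R=\wt R$ near $x_0$. Finally, $b=\wt b$ gives $\lambda=\wt\lambda$. After shrinking $U$ again, $\cL=\wt\cL$ in $U$.

\subsection{Determination of $D$}\label{Dsec}
Fix $x$ near $x_0$ with $\psi(x)>0$, and put $F=(D-\wt D)(x)$. By \eqref{QG}, the form $G-\wt G$ is now $F$ applied to the symmetric parts of its arguments. By Lemma \ref{interaction}(2), Lemma \ref{algebra} applies to it for both values of $\bullet$.

For a plane $V$, let $\operatorname{Sym}V$ be the span of the matrices $\xi\otimes\xi$ with $\xi\in V$. The symmetric parts of $a\otimes\eta$, for orthogonal $a,\eta\in V$, span its traceless part. So the case $\bullet=P$ shows that $F$ vanishes on $(\operatorname{Sym}V)^3$ as soon as one argument is traceless. Thus $F(\varepsilon,\varepsilon,\varepsilon)=c_V(\tr\varepsilon)^3$ on $\operatorname{Sym}V$. Any two planes share a line, so $c_V=c$ does not depend on $V$.

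The cubic $F(\varepsilon,\varepsilon,\varepsilon)-c(\tr\varepsilon)^3$ therefore vanishes on all singular symmetric matrices. It equals $c'\det\varepsilon$ for some $c'$, as one sees by comparing roots along the lines $\varepsilon+tI$.

Now use the case $\bullet=S$, with the polarizations $e_3\otimes e_1$, $e_3\otimes e_1$ and $e_2\otimes e_2$. The symmetric part $\varepsilon_0$ of $e_3\otimes e_1$ is traceless, and $\det(t\varepsilon_0+e_2\otimes e_2)=-t^2/4$. Hence $c'=0$, and
\[
(G-\wt G)(H_1,H_2,H_3)=c(x)\tr H_1\,\tr H_2\,\tr H_3\qquad\text{near }x_0\text{ in }\{\psi>0\}.
\]

Resonant triples do not see $c$. To find it, we let a \textit{P}-beam interact with its own conjugate. Shrink $U$ so that the last formula holds in $U\cap\{\psi>0\}$. Shrink $\delta$ so that the solutions of Section \ref{exact} stay in $U$ for $|t|\le2\delta$. They are then the same for both media, and $\mathcal I=\wt{\mathcal I}$ becomes
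\begin{equation}\label{cid}
\iint_{\{\psi>0\}}c\,(\nabla\cdot u^{(1)})(\nabla\cdot u^{(2)})(\nabla\cdot u^{(0)})\,\mathrm dx\,\mathrm dt=0 .
\end{equation}

Let $\phi$ be the signed $g_P$-distance to $\Sigma$, positive where $\psi>0$. Let $\gamma$ be an integral curve of $A_P\nabla\phi$ with $\gamma(0)\in\Sigma$ near $x_0$, so that $\phi(\gamma(t))=t$. Take for $u^{(1)}$ a \textit{P}-beam with the incoming phase $\phi-t$, and put $u^{(2)}=\overline{u^{(1)}}$. Keep $u^{(0)}$ fixed.

Divide \eqref{cid} by $\varrho^2$ and let $\varrho\to\infty$. The product of the first two divergences is replaced by $|a_0|^2|\nabla\phi|^2$. Next, concentrate the conserved density $\rho|a_0|^2$ on the ray $(t,\gamma(t))$. We obtain
\begin{equation}\label{ray}
\int_0^{2\delta}m(t)\,(\nabla\cdot u^{(0)})(t,\gamma(t))\,\mathrm dt=0,\qquad m(t)=\big(c\,\rho^{-1}|\nabla\phi|^2\big)(\gamma(t)).
\end{equation}

For $u^{(0)}$ we take the solution of Section \ref{exact} of type $P$, with the outgoing phase $\varphi=t+\phi$ and with $N=4$. Its amplitudes are fixed, and its leading amplitude satisfies $a_0\cdot\nabla\phi\ne0$ near $(0,x_0)$. Let $0<\theta'<\theta$ be small. Choose $h_0$ smooth and nonincreasing, equal to $1$ on $(-\infty,\theta']$ and to $0$ on $[\theta,\infty)$. Put $h_k(\sigma)=-\int_\sigma^\infty h_{k-1}$.

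The right side of \eqref{rem} is bounded in $C^3$, uniformly in $\theta$ and $\theta'$, and it is supported in $\{\varphi\le\theta\}$. So the remainder $r$ is uniformly bounded in $C^1$. Since $\varphi$ does not decrease along future causal curves of the metric $-\mathrm dt^2+g_P$, the backward solution $r$ is also supported in $\{\varphi\le\theta\}$. On the ray we have $\varphi=2t$, and therefore
\[
(\nabla\cdot u^{(0)})(t,\gamma(t))=(a_0\cdot\nabla\phi)\,h_0'(2t)+O(1)\,\mathbf 1_{\{2t\le\theta\}},\qquad t\ge0 .
\]
Insert this into \eqref{ray} and let $\theta'\to\theta$. This gives
\[
|m(\theta/2)|\le C\int_0^{\theta/2}|m(t)|\,\mathrm dt
\]
for all small $\theta$, in a range that does not depend on $\gamma$. By Gronwall's inequality, $m=0$ for small $t\ge0$. The curves $\gamma$ fill a one-sided neighborhood of $x_0$, so $c=0$ there. Hence $D=\wt D$ near $x_0$ in $\Omega$. This proves Proposition \ref{local}.

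\subsection{End of the proof}
Let $O$ be the union of all known sets. It is itself known. Apply Proposition \ref{local} to $O_0$, with a defining function of $\partial\Omega$ as $\psi$. It shows that $O$ contains $\partial\Omega\cap\Omega_1$.

Suppose that $O\ne\Omega_1$. Since $\Omega_1$ is connected, $\partial O$ then meets $\Omega$. Choose $y\in O\cap\Omega$ closer to $\partial O\cap\Omega$ than to $\partial\Omega$. The largest open ball about $y$ contained in $O$, of radius $r_0$ say, touches $\partial O$ at some $x_0\in\Omega$. Proposition \ref{local}, with $\psi=|x-y|^2-r_0^2$, gives $x_0\in O$. This is a contradiction. Hence $O=\Omega_1$, and Theorem \ref{main} follows. \qed

\end{document}
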